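\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Large $p$-groups with exactly one regular orbit]{The largest order of a linear $p$-group with exactly one regular orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be an odd prime, and suppose that a $p$-group $G\ne1$ has exactly one regular orbit on a finite faithful irreducible module $V$. Keller and Riedl proved that $p$ is a Mersenne prime, that $|V|=(p+1)^{p^{m-1}}$ for some $m$, and that $|G|\le p^{x_m}$, where $p^{x_m}$ is the largest orbit size of a Sylow $p$-subgroup of $\GL(V)$. They also proved that this inequality is strict precisely when $p\ge7$ and $m\ge4$, in the sense that in all other cases it is attained. We determine the true maximum in the strict cases: it is $p^{x_m-p^{m-4}}$. We also classify the groups of order $p^{x_3}$ with one regular orbit for $p\ge7$ and $m=3$, and for $p=3$ we construct a duality which explains, and extends to every $m$, a symmetry previously observed by computer.
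\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Many arguments in the representation theory of solvable groups depend on finding regular orbits of linear groups; see \cite{MW}. Keller and Riedl \cite{KR,KR2} recently studied the $p$-groups for which such an orbit exists but is unique. In this paper we determine how large these groups can be when $p$ is odd.

Let $p=2^n-1$ be a Mersenne prime, let $P_m$ be a Sylow $p$-subgroup of $\GL_1(2^n)\wr S_{p^{m-1}}$, and let $V_m$ be its natural module, viewed over $\FF_2$. By \cite[Theorem~A]{KR}, if $p$ is any odd prime and a $p$-group $G\ne1$ has exactly one regular orbit on a finite faithful irreducible module $V$, then $p$ is a Mersenne prime and $(G,V)\cong(T,V_m)$ for some $m$ and some $T\le P_m$. Hence $|G|$ is at most the largest orbit size $p^{x_m}$ of $P_m$ on $V_m$. By \cite[Theorem~B]{KR},
\[
x_1=1,\qquad x_m=p^{m-1}+\frac{p^{m-2}-1}{p-1}\quad(m\ge2).
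\]
This bound is attained if $p=3$ or $m\le3$ \cite[Theorem~C]{KR}, and its analogue for $p=2$ is attained in every dimension \cite[Theorem~C]{KR2}. For $p\ge7$ and $m\ge4$, on the other hand, \cite[Theorem~E]{KR} gives $|G|\le p^{x_m-1}$, and the question of groups of smaller order is left open in \cite[Section~6]{KR}. Our main result replaces $x_m-1$ by the exact value.

\begin{mainthm}\label{thmA}
Let $p\ge7$ be a Mersenne prime and $m\ge4$. The largest order of a subgroup of $P_m$ that is irreducible on $V_m$ and has exactly one regular orbit on $V_m$ is
\[
p^{\,x_m-p^{m-4}}.
\]
\end{mainthm}

Thus the bound of \cite{KR} is best possible for $m=4$, and for $m\ge5$ it is too large by a factor that grows doubly exponentially in $m$. Together with the results just quoted, Theorem~\ref{thmA} gives the largest order of an irreducible $p$-group with exactly one regular orbit for every prime $p$ and in every dimension in which such a group exists.

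The same methods settle two further questions raised in \cite[Section~6]{KR}. The first completes, for $p\ge7$, the classification of the groups of order $p^{x_m}$ with one regular orbit.

\begin{mainthm}\label{thmB}
Let $p\ge7$ be a Mersenne prime. Then $P_3$ has exactly $2(p^2+p-1)$ conjugacy classes of subgroups of order $p^{x_3}$ with exactly one regular orbit on $V_3$. All these subgroups are irreducible.
\end{mainthm}

For $p=3$ and $m\ge2$ the group $P_m$ has two largest orbits. The computations in \cite{KR} show that they are the unique regular orbit of equally many classes of subgroups, namely $15$ for $m=3$ and $2457$ for $m=4$. This is a general phenomenon.

\begin{mainthm}\label{thmC}
Let $p=3$ and $m\ge2$, and let $O$ and $O'$ be the two largest orbits of $P_m$ on $V_m$. There is an explicit bijection, preserving conjugacy in $P_m$, between the subgroups with unique regular orbit $O$ and the subgroups with unique regular orbit $O'$.
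\end{mainthm}

The groups attaining the bound in Theorem~\ref{thmA} are built recursively from a subgroup and a normal subgroup of it with two distinguished orbits. After three preparatory steps, their quotient is large enough to carry two independent linear conditions. One of these limits the size of a subset of $\FF_p$, and the other forces its elements to be consecutive. Together they allow the recursion to continue without any further loss. For the upper bound, a symplectic form shows that a group that is too large contains many elements of small support. This reduces the problem to the principal minors of matrices that are nearly circulant.

Several ideas come from \cite{KR}: the use of the MDS property of repeated-root cyclic codes, the detection of regular orbits by circulant minors, and the replacement of one component of a regular vector. Our Lemma~\ref{lem:descent} refines the proof of \cite[Proposition~4.16]{KR}, and our choice of circulant in Lemma~\ref{lem:step2} was suggested by the calculation in \cite[Lemma~5.10]{KR}. A recursion by fibre products is used for $p=2$ in \cite{KR2}. Our proofs use neither \cite[Theorem~E]{KR} nor a computer.

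Section~\ref{sec:prelim} fixes notation and contains the symplectic argument. The extremal groups are constructed in Section~\ref{sec:constr}. Section~\ref{sec:linear} contains the linear algebra, and Section~\ref{sec:upper} completes the proof of Theorem~\ref{thmA}. Theorems~\ref{thmB} and~\ref{thmC} are proved in Section~\ref{sec:max}, and Section~\ref{sec:concl} lists what remains open.

\section{The action of \texorpdfstring{$P_m$}{Pm} on \texorpdfstring{$V_m$}{Vm}}\label{sec:prelim}

\subsection{Notation}
From now on $p$ is a Mersenne prime, $F=\FF_{p+1}$, and logarithms are to base $p$. Groups act on the right, and $[g,g']=g^{-1}g^{g'}$. A vector is \emph{$G$-regular} if its stabilizer in $G$ is trivial.

We have $V_1=F$ and $P_1=F^\times$, and recursively $V_{m+1}=V_m^p$ and $P_{m+1}=P_m^p\rtimes\langle y\rangle$, where $y$ shifts the components cyclically. The sets $\Omega_j=\FF_p^j$ are the levels of a rooted tree in which the children of $c$ are the vertices $(c,i)$, $i\in\FF_p$. The coordinates of $V_m$ are indexed by $\Omega_{m-1}$. We have $P_m=H_0H_1\cdots H_{m-1}$, where $H_j$ is identified with the permutation module $\FF_p\Omega_j$. For $j<m-1$ the basis vector $e_c$ of $H_j$ rotates the children of $c$, and $H_{m-1}$ is the diagonal group. The group $P_m$ acts on $\Omega_j$ through its quotient $P_j=P_m/H_j\cdots H_{m-1}$. An element that fixes a vertex also fixes its siblings.

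A vertex $c\in\Omega_{m-h}$ has \emph{height} $h$. The coordinates below $c$ span a copy $V_c$ of $V_h$, on which the stabilizer of $c$ induces $P_h$. We write $v_c$ for the component of $v\in V_m$ in $V_c$.

Let $\rho\colon\FF_p\Omega_j\to\FF_p\Omega_{j-1}$ send each vertex to its parent. For $m\ge2$ put
\[
L=H_{m-2}H_{m-1}=P_2^{\Omega_{m-2}},\qquad J=L'=\ker\rho\le H_{m-1}.
\]
For a vertex $c$ of height at least $2$, let $J_c$ be the group of elements of $J$ supported below $c$. Let $x\in P_2$ be a nontrivial diagonal element that changes only one coordinate. The images of $x$ and $y$ form a basis of $P_2/P_2'$, and accordingly
\[
L/J=\FF_p\Omega_{m-2}\oplus\FF_p\Omega_{m-2}.
\]
Here the first summand comes from $H_{m-1}$ via $\rho$, and the second is $H_{m-2}$. By \cite[Lemma~2.9]{KR}, an irreducible subgroup of $P_m$ is transitive on $\Omega_{m-1}$, and a subgroup that is transitive on $\Omega_{m-1}$ and contains $J$ is irreducible.

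Put $R=\FF_p[t]/(t^p-1)$ and $u=t-1$. We identify $R$ with $\FF_p\Omega_1$, so that $y$ acts as multiplication by $t$. The ideals of $R$ are the $u^kR$, and $u^{p-1}=\sum_it^i$. For $\Gamma\subseteq\FF_p$, let $R_\Gamma$ be the span of the $t^i$ with $i\in\Gamma$. By \cite[Lemma~4.7(b)]{KR},
\begin{equation}\label{eq:MDS}
R=u^{|\Gamma|}R\oplus R_\Gamma,\quad\text{and hence}\quad \dim(u^kR\cap R_\Gamma)=\max(|\Gamma|-k,0).
\end{equation}

\subsection{Shapes and patterns}
A \emph{shape} of height $h$ is an orbit of $P_h$ on $V_h$. The shape of $w=(w_0,\dots,w_{p-1})\in V_{h+1}$ determines, and is determined by, the cyclic word formed by the shapes of the $w_i$. If this word is constant, then $|w^{P_{h+1}}|=\prod_i|w_i^{P_h}|$. Otherwise the stabilizer of $w$ lies in $P_h^p$, and $|w^{P_{h+1}}|=p\prod_i|w_i^{P_h}|$. As $x_{h+1}=px_h+1$ for $h\ge2$, we obtain, for $v\in V_m$ and $2\le h\le m$,
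\begin{equation}\label{eq:deficit}
x_m-\log|v^{P_m}|\ \ge\sum_{c\in\Omega_{m-h}}\bigl(x_h-\log|v_c^{P_h}|\bigr).
\end{equation}

The largest shapes of height $2$ are $U$ (no zero coordinate) and $D$ (exactly one zero coordinate). They have size $p^p$, and their point stabilizers are the conjugates of $\langle y\rangle$ and of $\langle x\rangle$, respectively. We say that $v\in V_m$ has \emph{pattern} $\Gamma\subseteq\Omega_{m-2}$ if $v_\beta\in U$ for $\beta\in\Gamma$ and $v_\beta\in D$ for $\beta$ in the complement $\Gamma^c$. The stabilizer of such a vector in $L$ maps isomorphically onto
\[
S_\Gamma=\FF_p\Gamma^c\oplus\FF_p\Gamma\le L/J.
\]
By \cite[Theorem~2.4]{KR}, the largest orbits of $P_m$ are the sets $O_\Delta$ of vectors whose pattern lies in a given regular $P_{m-2}$-orbit $\Delta^{P_{m-2}}$, and the stabilizers of these vectors lie in $L$.

For $m=3$ we have $L/J=R\oplus R$ and $S_\Gamma=R_{\Gamma^c}\oplus R_\Gamma$. As in \cite{KR}, a \emph{type} is a translation class of proper nonempty subsets of $\FF_p$. We identify the types with the largest shapes of height $3$. There is one type of size $1$ and one of size $p-1$, and there are at least $(p-1)/2$ types of each size in between. Given a subspace $B\le R\oplus R$, we call $\Gamma$ \emph{transversal} if $B\cap S_\Gamma=0$, and we call a type transversal if one of its members is.

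\subsection{A symplectic form}
For $d\in J$ and $\beta\in\Omega_{m-2}$ put $\lambda_\beta(d)=\sum_{i\in\FF_p}i\,d_{(\beta,i)}$, and let $\lambda=\sum_\beta\lambda_\beta$. The group $P_m$ permutes the $\lambda_\beta$ as it permutes $\Omega_{m-2}$. The quotient $P_2/\ker\lambda$ is extraspecial of order $p^3$. So if $g,g'\in L$ have images $(\xi,\eta)$ and $(\xi',\eta')$ in $L/J$, then
\begin{equation}\label{eq:form}
\lambda_\beta([g,g'])=\xi_\beta\eta'_\beta-\xi'_\beta\eta_\beta.
\end{equation}
Thus $\lambda([g,g'])$ is a nondegenerate alternating form on $L/J$.

\begin{lemma}\label{lem:iso}
Let $m\ge2$, and let $T\le P_m$ be transitive on $\Omega_{m-2}$. Assume that the image of $T$ in $P_{m-1}$ meets $H_{m-2}$ nontrivially. If $|J:J\cap T|=p^k>1$, then $\log|T\cap L|\le p^{m-1}-k$.
\end{lemma}

\begin{proof}
The intersection with $H_{m-2}$ is a nonzero $T$-submodule, so it contains the fixed vector $\one=\sum_\beta e_\beta$. Hence $[J,T]\ge[J,\one]=\bigcap_\beta\ker\lambda_\beta$. The quotient of $J$ by this intersection is a transitive permutation module, so $[J,T]=\ker\lambda$. Since $T$ is a $p$-group, $\ker\lambda$ is therefore the only maximal $T$-submodule of $J$, and $J\cap T\le\ker\lambda$.

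As $(T\cap L)'\le J\cap T$, the image of $T\cap L$ in $L/J$ is totally isotropic and has dimension at most $p^{m-2}$. Since $\dim J=p^{m-1}-p^{m-2}$, the result follows.
\end{proof}

\begin{corollary}\label{cor:sub}
Let $j\ge0$, let $T\le P_{j+1}$ be transitive on $\Omega_j$, and suppose that $\nu=\dim(T\cap H_j)>0$. Then every $T$-submodule $M\le\FF_p\Omega_{j+1}$ of codimension at most $\nu$ contains $\ker\rho$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:iso} to $MT\le P_{j+2}$. This group meets $L$ in $M(T\cap H_j)$, which has order at least $p^{p^{j+1}}$.
\end{proof}

\begin{lemma}\label{lem:adm}
Let $m=3$, let $\ker\lambda\le\Lambda\le L$, and let $B$ be the image of $\Lambda$ in $R\oplus R$. Call $\Gamma\subseteq\FF_p$ \emph{admissible} if some $\Lambda$-regular vector has pattern $\Gamma$.
\begin{enumerate}[\rm(a)]
\item Every transversal set is admissible. If $J\le\Lambda$, then the converse holds.
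\item Suppose that $J\not\le\Lambda$. Then $B$ is totally isotropic, and $\dim(B\cap S_\Gamma)\le1$ for every admissible $\Gamma$. Moreover, a set that differs from a transversal set in a single element is admissible.
\end{enumerate}
In both cases $\dim B\le p$ if some set is admissible.
\end{lemma}

\begin{proof}
If $w$ has pattern $\Gamma$, then its stabilizer in $\Lambda J$ is isomorphic to $B\cap S_\Gamma$. This gives (a), and also the dimension bound in (b), where $|\Lambda J:\Lambda|=p$. Isotropy follows from $\Lambda'\le\Lambda\cap J=\ker\lambda$.

Now let $J\not\le\Lambda$, let $w$ have a transversal pattern, and let $\beta\in\Omega_1$. Let $Q\le P_2$ be the group induced on $V_\beta$ by the elements of $\Lambda$ that fix $w-w_\beta$. Suppose that $P_2'\le Q$. For each $d\in J_\beta$ there is then $g\in\Lambda$ such that $gd^{-1}$ fixes $w$. As $w$ is $\Lambda J$-regular, $d=g\in\Lambda$. So $J=J_\beta\ker\lambda\le\Lambda$, a contradiction.

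The normal closures of $x$ and of $y$ both contain $P_2'$. Hence $Q$ avoids some conjugate of $\langle x\rangle$ and some conjugate of $\langle y\rangle$, so it has regular vectors in both $D$ and $U$. Replacing $w_\beta$ by either of them gives a $\Lambda$-regular vector, because an element of $\Lambda$ fixing the new vector acts trivially on $V_\beta$ and so fixes $w$. The final assertion follows from (a) and (b), as $\dim S_\Gamma=p$.
\end{proof}

\section{Large groups with a unique regular orbit}\label{sec:constr}

In this section $p\ge7$.

\subsection{Switches}

\begin{definition}
A \emph{switch} of height $h$ consists of groups $K\trianglelefteq T\le P_h$ and two distinct $T$-orbits $O_0,O_1$ on $V_h$ such that
\begin{enumerate}[(i)]
\item $T$ is transitive on $\Omega_{h-1}$, and $W=T/K$ is elementary abelian;
\item the set of $K$-regular vectors is $O_0\cup O_1$;
\item $W=W_0\oplus W_1$, where $W_i$ is the image in $W$ of the stabilizer in $T$ of a vector in $O_i$.
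\end{enumerate}
Its \emph{signature} is $(\dim W_0,\dim W_1)$, and its \emph{group} is the preimage $G$ of $W_0$ in $T$.
\end{definition}

If $W_0\ne0$, then $O_1$ is the unique regular orbit of $G$. Indeed, a $G$-regular vector is $K$-regular, the vectors in $O_0$ are not $G$-regular, and $G$ acts regularly on $O_1$ by (ii) and (iii). Interchanging $O_0$ and $O_1$ gives a switch with the reversed signature.

Given a switch, we work in $T^p\rtimes\langle y\rangle\le P_{h+1}$ and identify $T^p/K^p$ with $W\otimes R$. For a subspace $A\le W\otimes R$, let $\hat A$ be its preimage in $T^p$. For $\Gamma\subseteq\FF_p$, let $O(\Gamma)$ be the set of vectors whose $i$-th component lies in $O_1$ for $i\in\Gamma$ and in $O_0$ for $i\notin\Gamma$. This is a $T^p$-orbit, and its point stabilizers map isomorphically onto
\[
W(\Gamma)=(W_0\otimes R_{\Gamma^c})\oplus(W_1\otimes R_\Gamma).
\]
The following facts are immediate.
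\begin{enumerate}[(1)]
\item The $\hat A$-regular vectors form the union of the $O(\Gamma)$ with $A\cap W(\Gamma)=0$.
\item If $A+W(\Gamma)=W\otimes R$, then $\hat A$ is transitive on $O(\Gamma)$.
\item If $\emptyset\ne\Gamma\ne\FF_p$, then the stabilizer in $T^p\langle y\rangle$ of a vector in $O(\Gamma)$ lies in $T^p$.
\item If $A$ is an $R$-submodule and taking the coefficient of $t^0$ maps $A$ onto $W$, then $\hat A\langle y\rangle$ is transitive on $\Omega_h$.
\end{enumerate}

\subsection{Two recursive steps}
In the next two lemmas, primes mark the data of the new switch.

\begin{lemma}\label{lem:step1}
A switch of height $h$ and signature $(d_0,d_1)$ with $d_1\ge1$ yields a switch of height $h+1$ and signature $(d_0+1,d_1)$ with
\[
K'\ge K^p,\qquad \log|K'|=p\log|K|+(p-1)d_1.
\]
Its group $G'$ is transitive on $\Omega_h$.
\end{lemma}

\begin{proof}
Put
\[
A^-=W_1\otimes uR,\qquad A^+=(W_0\otimes u^{p-1}R)\oplus(W_1\otimes R),
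\]
and let $K'=\hat A^-$ and $T'=\hat A^+\langle y\rangle$. As $uA^+=A^-$, the quotient $T'/K'=A^+/A^-\times\langle y\rangle$ is elementary abelian.

By (1) and \eqref{eq:MDS}, the $K'$-regular vectors form the two sets $O_0'=O(\emptyset)$ and $O_1'=\bigcup_iO(\{i\})$. Both are $T'$-orbits by (2). The stabilizer of $(w,\dots,w)\in O_0'$ has image $W_0'=(W_0\otimes u^{p-1}R)\times\langle y\rangle$. By (3), the stabilizer of a vector in $O(\{0\})$ has image $W_1'=(W_1\otimes R)/A^-$. These images are complementary and have dimensions $d_0+1$ and $d_1$.

Finally, $G'=\hat A\langle y\rangle$ with $A=(W_0\otimes u^{p-1}R)\oplus A^-$. So $G'$, and hence $T'$, is transitive by (4).
\end{proof}

\begin{lemma}\label{lem:step2}
A switch of height $h$ and signature $(2,2)$ yields a switch of height $h+1$ and signature $(2,2)$ with
\[
K'\ge K^p,\qquad \log|K'|=p\log|K|+2p-1.
\]
Its group $G'$ is transitive on $\Omega_h$.
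\end{lemma}

\begin{proof}
Choose bases of $W_0$ and $W_1$ and pair them off. This writes $W\otimes R$ as a direct sum of two copies of $R\oplus R$, in such a way that $W(\Gamma)=S_\Gamma\oplus S_\Gamma$. Put $\psi=t+t^{-1}$. In the first copy let
\[
A_1^-=u^{p-1}R\oplus u^2R,\qquad A_1^+=u^{p-2}R\oplus uR,
\]
and in the second let
\[
A_2^-=\{(\psi\eta,\eta):\eta\in uR\},\qquad A_2^+=\{(\psi\eta+\mu u^{p-1},\eta):\eta\in R,\ \mu\in\FF_p\}.
\]
These are submodules with $\dim A_i^\pm=p\pm1$ and $uA_i^+=A_i^-$. Put $A^\pm=A_1^\pm\oplus A_2^\pm$, $K'=\hat A^-\langle y\rangle$ and $T'=\hat A^+\langle y\rangle$. Then $K'\trianglelefteq T'$, the quotient $T'/K'\cong A^+/A^-$ has dimension $4$, and $|K'|$ is as claimed.

By \eqref{eq:MDS}, we have $A_1^-\cap S_\Gamma=0$ if and only if $|\Gamma|\in\{1,2\}$. If $\Gamma=\{0,d\}$ with $d\ne0,\pm1$, then $\eta=1-t^d$ gives a nonzero element of $A_2^-\cap S_\Gamma$, since
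\[
\psi\eta=t+t^{-1}-t^{d+1}-t^{d-1}\in R_{\Gamma^c}.
\]
Up to translation, only $\Gamma_0=\{0\}$ and $\Gamma_1=\{0,1\}$ remain.

By \eqref{eq:MDS}, the spaces $A_1^+\cap S_{\Gamma_0}$ and $A_1^+\cap S_{\Gamma_1}$ are lines, and they map onto the first and the second summand of $A_1^+/A_1^-$, respectively. Identify $A_2^+/A_2^-$ with $\FF_p^2$ by means of $(\eta(1),\mu)$. The space $A_2^+\cap S_{\Gamma_0}$ is given by $\eta\in\FF_p$ and $\mu=0$. The space $A_2^+\cap S_{\Gamma_1}$ is given by $\eta=-\mu(1+t)$. So these are lines, and their images are spanned by $(1,0)$ and $(-2,1)$.

Consequently $A^+\cap W(\Gamma_0)$ and $A^+\cap W(\Gamma_1)$ have dimension $2$, meet $A^-$ trivially, and have complementary images in $A^+/A^-$. Comparing dimensions gives $A^++W(\Gamma_i)=W\otimes R$. By (1)--(3), the sets $O_i'=\bigcup_jO(\Gamma_i+j)$ for $i=0,1$ are $T'$-orbits satisfying (ii) and (iii).

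Finally, taking the coefficient of $t^0$ maps $A_1^-$ onto $\FF_p^2$. The same holds for $A_2^-$, as one sees from $\eta=1-t^2$ and $\eta=t-t^2$. By (4), even $K'$ is transitive on $\Omega_h$.
\end{proof}

\begin{theorem}\label{thm:lower}
For every $m\ge4$, the group $P_m$ has an irreducible subgroup of order $p^{x_m-p^{m-4}}$ with exactly one regular orbit on $V_m$.
\end{theorem}

\begin{proof}
The data $T=F^\times$, $K=1$, $O_0=F\setminus\{0\}$ and $O_1=\{0\}$ form a switch of height $1$ and signature $(0,1)$. Two applications of Lemma~\ref{lem:step1} give a switch of height $2$ with $K=P_2'$, and then a switch of height $3$ and signature $(2,1)$ with $\log|K|=p^2-1$. Interchange its two orbits and apply Lemma~\ref{lem:step1} once more. The result has height $4$, signature $(2,2)$ and
\[
\log|K|=p(p^2-1)+2(p-1)=p^3+p-2.
\]
Now apply Lemma~\ref{lem:step2} repeatedly, and let $G_m$ be the group of the switch of height $m$. It has exactly one regular orbit. It contains $J$ and is transitive on $\Omega_{m-1}$, so it is irreducible.

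As $\log|G_m|=\log|K|+2$, we have $\log|G_4|=p^3+p=x_4-1$ and $\log|G_{m+1}|=p\log|G_m|+1$. The numbers $x_m-p^{m-4}$ satisfy the same recursion.
\end{proof}

\section{Almost invariant subspaces}\label{sec:linear}

We continue to assume that $p\ge7$. A subspace $B$ of an $R$-module is \emph{almost invariant} if $u^3RB\subseteq B$.

\begin{lemma}\label{lem:two}
Let $I\le R$ be an almost invariant subspace of codimension $r$, and let $|\Gamma|\le r$. Then $I\cap R_{\Gamma+j}\ne0$ for at most two $j\in\FF_p$.
\end{lemma}

\begin{proof}
We may assume that $I\ne0$ and $|\Gamma|=r$. Write $RI=u^kR$, so that $u^{k+3}R\le I\le u^kR$, and put $E=u^kR/u^{k+3}R$. By \eqref{eq:MDS}, the space $\Pi=R_\Gamma\cap u^kR$ is a complement to $u^rR$ in $u^kR$. Also $I\cap R_{\Gamma+j}=I\cap t^j\Pi$. If $r=k$, then $\Pi=0$ and we are done.

Otherwise $\Pi$ embeds in $E$. The images of $I$ and $\Pi$ in $E$ have complementary dimensions, and neither lies in $uE$. As $\dim E\le3$, one of them is spanned by a generator $w$ of $E$, and the other is the kernel of a nonzero linear form $\phi$. Thus $I\cap t^j\Pi\ne0$ if and only if $\phi(t^{\pm j}w)=0$, with a sign that does not depend on $j$. Now
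\[
\phi(t^jw)=\phi(w)+j\,\phi(uw)+\tbinom j2\phi(u^2w),
\]
and this polynomial in $j$ is nonzero because $w,uw,u^2w$ span $E$.
\end{proof}

For a subspace $B\le R\oplus R$ put
\[
a(B)=\dim\bigl(B\cap(R\oplus0)\bigr),\qquad b(B)=\dim\bigl(B\cap(0\oplus R)\bigr).
\]
Interchanging the two summands interchanges $a$ and $b$, and it replaces each transversal set by its complement. We call this operation \emph{swapping}.

\begin{lemma}\label{lem:sizes}
Let $B\le R\oplus R$ be almost invariant of dimension $p-s$, where $s\ge0$, and write $a=a(B)$ and $b=b(B)$. Then every type whose size lies in $[a,a+s]$ or in $[p-b-s,p-b]$ is transversal.
\end{lemma}

\begin{proof}
By swapping, it suffices to treat $a\le|\Gamma|\le a+s$. Let $I_1=B\cap(R\oplus0)$, and let $I_2$ be the projection of $B$ to the second summand. These are almost invariant subspaces of $R$, of codimensions $p-a\ge|\Gamma^c|$ and $a+s\ge|\Gamma|$. By Lemma~\ref{lem:two}, all but at most four $j$ satisfy both $I_1\cap R_{\Gamma^c+j}=0$ and $I_2\cap R_{\Gamma+j}=0$. For such $j$ the set $\Gamma+j$ is transversal.
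\end{proof}

\begin{proposition}\label{prop:linear}
Let $B\le R\oplus R$ be almost invariant with $\dim B\le p$, and suppose that at most one type is transversal. Then $a(B)\ge p-1$, or $b(B)\ge p-1$, or $B=\{(\mu t^k\eta,\eta):\eta\in R\}$ for some nonzero $\mu,k\in\FF_p$.
\end{proposition}

\begin{proof}
Use the notation of Lemma~\ref{lem:sizes}, and assume that $a,b\le p-2$. There are at least three types of each size in $[2,p-2]$, so $a,b\le1$. The types of sizes $1$ and $p-1$ are not both transversal, so $a+s=0$ or $b+s=0$. After swapping, if necessary, $a=s=0$.

Then $B=\{(C\eta,\eta):\eta\in R\}$ for a linear map $C$, with matrix $(C_{ij})$ in the basis $(t^i)$, and $\dim\ker C=b$. A set $\Gamma$ is transversal if and only if the principal minor of $C$ on $\Gamma$ is nonzero. If $b=1$, then the type of size $p-1$ is transversal, so no singleton is. If $b=0$, then swapping replaces $C$ by $C^{-1}$, and we may again assume that no singleton is transversal. Thus $C_{ii}=0$ for all $i$.

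\emph{Step 1. The matrix $C$ is circulant.} As $B$ is almost invariant, $C$ commutes with every element of $u^3R$. Hence $E=t^{-1}Ct-C$ satisfies $u^3E=Eu^3=0$. In other words, the third differences of $E_{ij}=C_{i+1,j+1}-C_{ij}$ in each index vanish. So $E_{ij}$ is a polynomial of degree at most $2$ in each of $i$ and $j$. It vanishes for $i=j$, and $p>4$, so $E_{ij}=(j-i)f(i,j)$, where $f$ has degree at most $1$ in each variable.

Suppose that $f\ne0$. Then $f(i,i+d)$ is a nonzero polynomial in $i$ for all $d$ with at most one exception. If $d\ne0$ is not the exception, then $C_{i,i+d}$ is a nonconstant polynomial in $i$ of degree at most $3$. If neither $d$ nor $-d$ is the exception, the minor $-C_{i,i+d}C_{i+d,i}$ therefore vanishes for at most $6<p$ values of $i$. This gives at least $(p-1)/2-1\ge2$ transversal types of size $2$, a contradiction. So $E=0$.

\emph{Step 2.} By Step~1, $C$ is multiplication by some $\psi\in R$. The set $\Sigma$ of exponents occurring in $\psi$ is nonempty and does not contain $0$. If $|\Sigma|=1$, we are in the third case of the proposition. Suppose that $|\Sigma|\ge2$, and let $\ell$ be the length of a shortest directed cycle in the Cayley digraph of $\FF_p$ with respect to $\Sigma$.

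By the Cauchy--Davenport theorem \cite{Dav}, the sum of $\Sigma$ and $k-1$ copies of $\Sigma\cup\{0\}$ has at least $\min(p,k|\Sigma|)$ elements. Hence
\[
\ell\le\lceil p/|\Sigma|\rceil\le(p+1)/2<p-1.
\]
(This is a special case of a bound of Shepherdson; see \cite{Ham}.) A shortest cycle has no chords, so the principal minor on its vertex set is, up to sign, a product of nonzero entries. Thus the unique transversal type has size $\ell$.

In particular, no set of size $p-1$ is transversal. So $b=0$, and the set $\Sigma'$ of exponents of $\psi^{-1}$ does not contain $0$. Clearly $|\Sigma'|\ge2$, and the same argument after swapping gives $p-\ell\le\lceil p/|\Sigma'|\rceil$.

For $\gamma\in\FF_p\setminus\{0,1\}$ and $k\ne0$ we have $(1-\gamma t^k)\sum_{i=0}^{p-1}\gamma^it^{ki}=1-\gamma$. So the inverse of a unit with exactly two terms involves every exponent, including $0$. Therefore $|\Sigma|,|\Sigma'|\ge3$, and $p\le2\lceil p/3\rceil$. This is impossible for $p\ge7$.
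\end{proof}

\section{The upper bound for \texorpdfstring{$p\ge7$}{p>=7}}\label{sec:upper}

We prove the following statement, which is slightly stronger than what Theorem~\ref{thmA} requires.

\begin{theorem}\label{thm:upper}
Let $p\ge7$ and $m\ge4$, and let $G\le P_m$ be transitive on $\Omega_{m-4}$. Suppose that $G$-regular vectors exist and that they all have the same shape. Then $\log|G|\le x_m-p^{m-4}$.
\end{theorem}

Throughout this section, $G$ is as in the theorem and $v$ is a fixed $G$-regular vector. We put $N=p^{m-4}$ and $\delta=x_m-\log|G|$.

\subsection{Local groups}
For a vertex $c$, let $\Lambda_c$ be the group induced on $V_c$ by the elements of $G$ that fix both $c$ and $v-v_c$. Then $v_c$ is $\Lambda_c$-regular.

\begin{lemma}\label{lem:descent}
Let $\mathcal S$ be a set of shapes of height $h$, and suppose that the shape of $v_c$ belongs to $\mathcal S$ for some vertex $c$ of height $h$. Then such a vertex $c$ can be chosen so that every $\Lambda_c$-regular vector with shape in $\mathcal S$ has the same shape as $v_c$.
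\end{lemma}

\begin{proof}
Call a vector, or its shape, \emph{marked} if one of its components of height $h$ has shape in $\mathcal S$. Call a vertex $q$ of height at least $h$ \emph{good} if $v_q$ is marked and all marked $\Lambda_q$-regular vectors have the same shape. The root is good, so it suffices to show that a good vertex $q$ of height greater than $h$ has a good child.

Choose a child $c$ of $q$ with $v_c$ marked. If the components at the other $p-1$ children all have the same marked shape, different from that of $v_c$, replace $c$ by one of these children. As $p\ge3$, this situation does not occur for the new $c$.

Suppose that $w\in V_c$ is marked and $\Lambda_c$-regular, and that its shape differs from that of $v_c$. Let $v'$ arise from $v_q$ by replacing $v_c$ with $w$. By the choice of $c$, the word of $v'$ is not constant. So an element $g\in G$ that fixes $q$, $v-v_q$ and $v'$ also fixes $c$. It induces an element of $\Lambda_c$ fixing $w$, and hence acts trivially on $V_c$. Then $g$ fixes $v$, and $g=1$. Thus $v'$ is marked and $\Lambda_q$-regular. Its shape differs from that of $v_q$, because their words have different multisets of letters. This contradicts the assumption that $q$ is good, so $c$ is good.
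\end{proof}

\subsection{Elements of small support}
Let $J^\circ$ be the group of all $d\in J$ such that, for every vertex $q$ of height $4$, the sum of the $\lambda_\beta(d)$ over the vertices $\beta$ of height $2$ below $q$ is zero.

\begin{proposition}\label{prop:large}
Suppose that $\delta<N$. Then
\begin{enumerate}[\rm(a)]
\item $G$ is transitive on $\Omega_{m-1}$;
\item the image of $G$ in $P_{m-2}$ contains $e_c-e_{c'}\in H_{m-3}$ for any two siblings $c,c'$ of height $3$;
\item $J^\circ\le G$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\bar G_j$ be the image of $G$ in $P_j$, and put $\nu_j=\dim(\bar G_{j+1}\cap H_j)$. Write
\[
\log|G\cap L|=\nu_{m-2}+\nu_{m-1}=p^{m-1}-\varepsilon.
\]
The orbits of $L$ have size at most $p^{p^{m-1}}$, so $\varepsilon\ge0$. Moreover,
\[
\delta=\varepsilon+\sum_{j=0}^{m-3}(p^j-\nu_j).
\]
From $\delta<N$ we get
\begin{equation}\label{eq:layers}
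\varepsilon<\nu_{m-4}\le N<\nu_{m-3},\qquad \nu_{m-4}+\nu_{m-3}>p^{m-3}.
\end{equation}

Let $z$ be the number of zero coordinates of $v$. The stabilizer of $v$ in $H_{m-1}$ has dimension $z$ and meets $G$ trivially. So $\nu_{m-1}\le p^{m-1}-z$, and $\nu_{m-2}\ge z-\delta$. At least $pN-z$ components of $v$ of height $3$ have no zero coordinate, and each of them has an orbit of size $p^{x_3-1}$. Since $|G|\le|v^{P_m}|$, \eqref{eq:deficit} gives $\delta\ge pN-z$. Hence
\begin{equation}\label{eq:layer2}
\nu_{m-2}\ge pN-2\delta>N.
\end{equation}

(a) If $G$ is transitive on $\Omega_j$ and $\nu_j>0$, then $\bar G_{j+1}$ contains $\sum_{c\in\Omega_j}e_c$, so $G$ is transitive on $\Omega_{j+1}$. Apply this for $j=m-4$, $m-3$ and $m-2$.

(b) By \eqref{eq:layers} and Lemma~\ref{lem:iso}, applied to $\bar G_{m-2}\le P_{m-2}$, this group contains $\ker\rho\le H_{m-3}$.

(c) Let $|J:J\cap G|=p^k$. Lemma~\ref{lem:iso} gives $k\le\varepsilon$. The element $\one=\sum_\beta e_\beta\in H_{m-2}$ is central in $P_{m-1}$. So $\theta(d)=[d,\one]$ defines a module epimorphism $\theta\colon H_{m-1}\to J$, and $\lambda_\beta(\theta(d))=\rho(d)_\beta$ by \eqref{eq:form}.

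The $G$-submodule $M=\theta^{-1}(J\cap G)$ of $\FF_p\Omega_{m-1}$ has codimension $k$. By \eqref{eq:layers} and \eqref{eq:layer2}, $k$ is less than each of $\nu_{m-2}$, $\nu_{m-3}$ and $\nu_{m-4}$. We apply Corollary~\ref{cor:sub} in turn to $M$, $\rho(M)$ and $\rho^2(M)$. At each stage the submodule contains $\ker\rho$, so its image again has codimension $k$. It follows that $M\ge\ker\rho^3$, and $J^\circ=\theta(\ker\rho^3)\le G$.
\end{proof}

For a vertex $c$ of height $3$, let $G(c)$ be the subgroup of $G$ fixing $c$ and its children. It induces a subgroup of $P_2^p$ on $V_c$. Passing to the abelianization of $P_2^p$, we obtain a homomorphism $\pi_c\colon G(c)\to R\oplus R$. The next proof uses the familiar device of commuting elements whose supports have small intersection.

\begin{lemma}\label{lem:comm}
Suppose that $\delta<N$. Then $A=\pi_c(G(c))$ is an $R$-submodule that does not depend on $c$. Every element of $u^3A$ is the image under $\pi_c$ of an element of $G(c)$ that acts trivially on all coordinates outside $V_c$.
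\end{lemma}

\begin{proof}
Let $c_1,c_2$ be distinct siblings of $c$, both different from $c$. By Proposition~\ref{prop:large}(b), there are $g_1,g_2\in G$ such that $g_i$ has image $e_c-e_{c_i}$ in $P_{m-2}$. Conjugation by $g_i$ acts on $\pi_c(G(c))$ as multiplication by $t$, so this space is a submodule. An element of $G$ that maps $c$ to $c'$ conjugates $G(c)$ to $G(c')$ and multiplies the images by a power of $t$. By transitivity, $A$ does not depend on $c$.

Let $g\in G(c)$. As $g$ fixes $c$ and $c_1$, its image in $P_{m-2}$ commutes with that of $g_1$. So $f=[g,g_1]$ lies in $L$. Put $f'=[[f,g_1],g_2]\in L\cap G$. Then $\pi_c(f')=u^3\pi_c(g)$.

The elements $f$, $g_1$ and $g_2$ fix every vertex of height $3$, so we may compute $f'$ separately at each such vertex.
\begin{itemize}
\item At a vertex other than $c$, $c_1$ and $c_2$, all three components lie in $P_2^p$. By \eqref{eq:form}, the component of $f'$ lies in $J$ and is annihilated by every $\lambda_\beta$.
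\item At $c_1$, the components of $[f,g_1]$ and $g_2$ lie in $P_2^p$, so that of $f'$ lies in $J_{c_1}$.
\item At $c_2$, the component of $[f,g_1]$ already lies in $J_{c_2}$, and hence so does that of $f'$.
\end{itemize}
Thus the part of $f'$ outside $V_c$ is an element $d\in J$ that satisfies the conditions defining $J^\circ$, except possibly at the parent of $c$. Choose $d'\in J_c$ with $dd'\in J^\circ$. By Proposition~\ref{prop:large}(c), the element $f'(dd')^{-1}$ lies in $G$. It acts trivially outside $V_c$, and its image under $\pi_c$ is $u^3\pi_c(g)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thmA}}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Suppose that $\delta<N$. For a vertex $c$ of height $3$, put $\Lambda_c^0=\Lambda_c\cap P_2^p$, and let $B_c$ be its image in $R\oplus R$. By Proposition~\ref{prop:large}(c), Lemma~\ref{lem:adm} applies to $\Lambda_c^0$. By Lemma~\ref{lem:comm},
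\[
u^3A\le B_c\le A,
\]
so $B_c$ is almost invariant. A vector whose shape is a type has its stabilizer in $P_2^p$, so it is $\Lambda_c$-regular if and only if it is $\Lambda_c^0$-regular. We call a type \emph{admissible at $c$} if it is the shape of such a regular vector.

We claim that at most one type occurs among the shapes of the components $v_c$ of height $3$. Assume that some type occurs. Lemma~\ref{lem:descent}, applied to the set of all types, gives a vertex $c$ at which exactly one type is admissible. By Lemma~\ref{lem:adm}, we have $\dim B_c\le p$, and at most one type is transversal for $B_c$.

The space $\{(\mu t^k\eta,\eta):\eta\in R\}$ with $\mu,k\ne0$ has no transversal type. It is not totally isotropic either, because the matrix of $t^k$ is not symmetric. By Lemma~\ref{lem:adm}, it is therefore different from $B_c$. So Proposition~\ref{prop:linear} gives $a(B_c)\ge p-1$ or $b(B_c)\ge p-1$. The rest of the argument for the claim is symmetric under swapping, and we assume that $a(B_c)\ge p-1$. As $A$ is a submodule, $A\ge uR\oplus0$. Hence, for \emph{every} vertex $c'$ of height $3$,
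\begin{equation}\label{eq:a}
B_{c'}\ge u^4R\oplus0,\qquad\text{and so}\qquad a(B_{c'})\ge p-4\ge3.
\end{equation}

Suppose that a type of size at most $p-2$ occurs in $v$, and apply Lemma~\ref{lem:descent} to the set of all such types. We obtain a vertex $c'$ such that $v_{c'}$ has a pattern $\Gamma$ with $1\le|\Gamma|\le p-2$, and such that at most two types are admissible at $c'$, namely that of $\Gamma$ and that of size $p-1$. Write $B=B_{c'}$ and $a=a(B)$. Again $\dim B\le p$.

If $a\le p-2$, then \eqref{eq:a} and Lemma~\ref{lem:sizes} give at least three transversal types, which is impossible. So $a\ge p-1$, and
\[
\dim(B\cap S_\Gamma)\ge a+|\Gamma^c|-p=a-|\Gamma|\ge1.
\]
Since $\Gamma$ is admissible, we are in case (b) of Lemma~\ref{lem:adm}. Thus $a-|\Gamma|\le1$, which forces $a=p-1$. By Lemma~\ref{lem:sizes}, some set of size $p-1$ is transversal. By Lemma~\ref{lem:adm}(b), all its subsets of size $p-2$ are admissible. They represent $(p-1)/2\ge3$ types, a contradiction. This proves the claim.

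A largest shape of height $4$ is a nonconstant word in types. By the claim, none of the $N$ components of $v$ of height $4$ has such a shape. Now \eqref{eq:deficit} gives $\delta\ge x_m-\log|v^{P_m}|\ge N$, contrary to our assumption.
\end{proof}

An irreducible subgroup of $P_m$ is transitive on $\Omega_{m-1}$, and hence on $\Omega_{m-4}$. So Theorem~\ref{thmA} follows from Theorems~\ref{thm:lower} and~\ref{thm:upper}.

\begin{remark}\label{rem:onto}
By \cite[Lemma~4.5]{KR}, a subgroup of $P_m$ that is transitive on a largest orbit maps onto $P_{m-2}$. Hence Theorem~\ref{thm:upper} also contains \cite[Theorem~E]{KR}, in which irreducibility is not assumed.
\end{remark}

\section{Subgroups of order \texorpdfstring{$p^{x_m}$}{p\textasciicircum xm}}\label{sec:max}

In the next lemma $p$ is any Mersenne prime. For $m=4$ it is a consequence of \cite[Proposition~5.2]{KR}.

\begin{lemma}\label{lem:J}
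Let $m\ge2$. If $T\le P_m$ has order $p^{x_m}$ and has a regular orbit on $V_m$, then $J\le T$.
\end{lemma}

\begin{proof}
The regular orbit is a largest orbit, so $T$ maps onto $P_{m-2}$ by Remark~\ref{rem:onto}. Hence $\log|T\cap L|=p^{m-1}$. If $T\cap L\le H_{m-1}$, then $T\cap L=H_{m-1}\ge J$. Otherwise Lemma~\ref{lem:iso} applies and gives $J\le T$.
\end{proof}

Conversely, let $J\le T\le P_m$ with $|T|=p^{x_m}$. By Section~\ref{sec:prelim}, the regular orbits of $T$ are exactly the largest orbits $O_\Delta$ for which $T/J$ meets $S_\Delta$ trivially.

\begin{proof}[Proof of Theorem~\ref{thmC}]
The group $P_m/J\cong\FF_p^2\wr P_{m-2}$ has an automorphism $\iota$ of order $2$ that centralizes $P_{m-2}$ and interchanges the two summands of $L/J$. It maps $S_\Delta$ to $S_{\Delta^c}$. For $T$ as in Lemma~\ref{lem:J}, define $T^*\ge J$ by $T^*/J=(T/J)^\iota$. The map $T\mapsto T^*$ is an involution that preserves order and conjugacy. Moreover, $O_\Delta$ is a regular orbit of $T$ if and only if $O_{\Delta^c}$ is a regular orbit of $T^*$. As $|\Delta|\ne|\Delta^c|$, the orbits $O_\Delta$ and $O_{\Delta^c}$ are different. For $p=3$ they are $O$ and $O'$.
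\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
By Lemma~\ref{lem:J} and its proof, the groups in question contain $J$ and satisfy $T/J=B\langle wy\rangle$. Here $B\le R\oplus R$ is a submodule of dimension $p$, and $w\in R\oplus R$ satisfies $(wy)^p=u^{p-1}w\in B$. Conversely, all such data define a subgroup of order $p^{x_3}$. Its regular orbits correspond to the transversal types of $B$.

Suppose that exactly one type is transversal. By Proposition~\ref{prop:linear}, we have $B\ge uR\oplus0$ up to swapping. Also $B\ne R\oplus0$, since that module has no transversal type. As $B/(uR\oplus0)$ is a one-dimensional submodule, $B$ is one of the modules
\[
B_\mu=(uR\oplus0)+\FF_p\cdot(\mu,u^{p-1})\qquad(\mu\in\FF_p).
\]
By \eqref{eq:MDS}, the only transversal type for $B_\mu$ is that of size $p-1$.

The module $B$ is invariant under conjugation of $T$ in $P_3$. Conjugation changes $w$ by an arbitrary element of $uR\oplus uR$. So the classes with $B=B_\mu$ correspond to the elements of
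\[
\{w:u^{p-1}w\in B_\mu\}\big/\bigl(B_\mu+(uR\oplus uR)\bigr).
\]
For $\mu=0$ this is $(R\oplus R)/(uR\oplus uR)$, which has order $p^2$. For $\mu\ne0$, numerator and denominator both equal $R\oplus uR$. Thus there are $p^2+p-1$ classes whose regular orbit is the type of size $p-1$. Swapping gives the same number for the type of size $1$.

In each case $B$ has nonzero projection to the second summand, so $T$ is transitive on $\Omega_2$. As $J\le T$, the group $T$ is irreducible.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

Theorem~\ref{thmA} determines the top of the range of possible orders, but not the bottom. Iterating Lemma~\ref{lem:step1} alone gives, for every $m\ge2$, an irreducible group of order $p^{p^{m-1}+m-2}$ with exactly one regular orbit. Its diagonal subgroup consists of the matrices of determinant $1$, so it resembles the $2$-groups in \cite[Proposition~5.2]{KR2}. We do not know whether there are smaller irreducible examples, nor which of the intermediate orders occur.

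We have not classified the groups that attain the bound in Theorem~\ref{thmA}. Our proof of the upper bound also uses transitivity on $\Omega_{m-4}$ in an essential way, and for $m\ge5$ we do not know whether the bound holds for all reducible subgroups of $P_m$.

\end{document}
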